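\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\Alc}{{\mathbb A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Connection formulas for quantum isomonodromic systems}
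\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation which quantizes the Fuji--Suzuki--Tsuda system of arbitrary rank $L$. For $L=2$ it is the quantum sixth Painlev\'e equation. H.~Nagoya found hypergeometric solutions, which require one parameter to be a non-negative integer.

We treat all square integrable solutions, for a real family of parameters of full dimension on which the evolution is unitary. We determine their behavior at the singular times $z=1$ and $z=0$ and solve the connection problem, up to one phase function common to all solutions. The momenta at $z=0$ fill exactly one alcove of the affine Weyl group. Their distribution in the ground state is Gustafson's $SU(L)$ weight, and the excited states correspond to the orthogonal polynomials of this weight. For the quantum sixth Painlev\'e equation these are the Askey--Wilson polynomials.
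\end{abstract}

\maketitle

\section{Introduction}

Let $L\ge2$ be an integer and let $h>0$. The subject of this paper is the time-dependent Schr\"odinger equation
\begin{equation}\label{eq Sch}
\I\frac{\partial\Psi}{\partial\sigma}=hH(z)\Psi,\qquad z=e^{-\sigma}\in(0,1),
\end{equation}
where $\Psi$ is homogeneous of degree $M$ in $u=(u_1,\ldots,u_L)\in\R_{>0}^L$. The Hamiltonian is given in Definition \ref{def H}. It depends on real parameters $s_j>1/2$ and $\lambda_j$ ($1\le j\le L$). We write $|s|=\sum_js_j$, and similarly for the tuples $m$ and $l$ below.

Equation \eqref{eq Sch} is a quantization of the isomonodromic system of K.~Fuji and T.~Suzuki \cite{FS} and T.~Tsuda \cite{Ts}. Y.~Yamada conjectured that its series solution at $z=0$ is the instanton partition function of $SU(L)$ gauge theory with $2L$ flavors and a full surface operator \cite{Y}. For the identification of that partition function with a solution of the Knizhnik--Zamolodchikov (KZ) equation, see N.~Nekrasov and A.~Tsymbaliuk \cite{NT}. H.~Nagoya showed that for $M\in\Z_{\ge0}$ the equation preserves a finite-dimensional space of polynomials, and gave integral formulas for solutions in it \cite{N}. These are the quantum counterparts of the hypergeometric solutions of the classical system.

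For other values of $M$ this reduction is not available, and one asks how the behavior of a general solution at one singular time determines its behavior at another. For the classical sixth Painlev\'e equation the answer is M.~Jimbo's connection formula \cite{J}. We take up the question for \eqref{eq Sch}, for every $L$, under the assumption
\begin{equation}\label{eq unitary}
\re M=-|s|.
\end{equation}
We call such $M$ \emph{unitary}. Under \eqref{eq unitary} the equation defines a unitary evolution in an $L^2$ space $\cH$ on the simplex $\sum u_j=1$. It still has $2L$ essential real parameters besides $h$, as many as the classical system has complex ones.

Near $z=1$ the Hamiltonian is dominated by $\Omega/\sigma$, where the eigenspaces $\cP_0,\cP_1,\ldots$ of $\Omega$ consist of the orthogonal polynomials on the simplex. Every solution has a limit
\[
\Psi^\inn=\lim_{\sigma\to0}\sigma^{\I h\Omega}\Psi\in\cH .
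\]
To describe the other end, we introduce the alcove
\[
\Alc=\Big\{p\in\R^L\ \Big|\ p_1>\cdots>p_L>p_1-\frac1h,\quad \sum_j(p_j-\lambda_j)=\im M\Big\}
\]
with the measure $dp=dp_1\cdots dp_{L-1}$, and the wave packets
\begin{equation}\label{eq packet}
\Phi_\sigma\varphi=(2\pi)^{-\frac{L-1}2}\int_\Alc\varphi(p)\,e^{-\I h\sigma\sum_jp_j^2/2}\prod_ju_j^{-s_j+\I(p_j-\lambda_j)}\,dp .
\end{equation}
Put $(t)_n=\prod_{k=0}^{n-1}(1-tq^k)$ and
\[
q=e^{-2\pi h},\quad a_j=q^{s_j+\I\lambda_j},\quad a=a_1\cdots a_L,\quad x_j=e^{2\pi\I hp_j},\quad d=q^{-M}/a .
\]
On $\Alc$ we have $x_1\cdots x_L=d$. By an integral of R.~A.~Gustafson \cite{G}, the function
\begin{equation}\label{eq mu}
\mu(p)=\frac{h^{L-1}(q)_\infty^{L-1}\,|(ad)_\infty|^2\prod_{j,k}(a_j\bar a_k)_\infty}{(a\bar a)_\infty}\cdot
\frac{\prod_{j\ne k}(x_j/x_k)_\infty}{\prod_{j,k}|(a_jx_k)_\infty|^2}
\end{equation}
is a probability density on $\Alc$.

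\begin{thm}
Let $M$ be unitary. For every solution $\Psi$ there is a unique $\Psi^\out\in L^2(\Alc)$ such that $\|\Psi-\Phi_\sigma\Psi^\out\|\to0$ as $z\to0$. The map $\Psi^\inn\mapsto\Psi^\out$ is unitary from $\cH$ onto $L^2(\Alc)$. It sends the positive constant of norm one to a function $\varphi_0$ with
\[
|\varphi_0(p)|^2=\mu(p).
\]
\end{thm}
(see Theorem \ref{thm ground})

\medskip

Let $e_r(x)$ be the elementary symmetric polynomials. We give each of $e_1,\ldots,e_{L-1}$ degree one. Let $\cQ_n$ be the space of polynomials in them of degree at most $n$ which are orthogonal, with respect to $\mu$, to all polynomials of degree less than $n$.

\begin{thm}
Let $M$ be unitary. Then $\Psi^\inn\in\cP_n$ if and only if
\[
\Psi^\out=\varphi_0f\quad\text{with } f\in\cQ_n .
\]
For generic $\lambda$, the resulting map $\cQ_n\to\cP_n$ is given by the formula \eqref{eq connection}, in terms of gamma functions and the connection coefficients of the polynomial solutions of degree $n$. For $L=2$, the polynomial $f$ is the Askey--Wilson polynomial of degree $n$.
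\end{thm}
(see Theorem \ref{thm excited} and Example \ref{ex AW})

\medskip

The proof uses conserved quantities. We view \eqref{eq Sch} as a KZ equation, create two auxiliary points on the unit circle, and carry one of them around the circle. This motion is unitary, so it produces bounded operators $T_r$ which commute with the evolution. At $z=0$ they become multiplication by $e_r(x)$. At $z=1$ they become block tridiagonal matrices whose moments are polynomials in $q^{-M}$. The polynomial solutions supply just enough values of $M$ to determine these moments.

The operators $T_r$ are the loop operators of E.~Verlinde \cite{V}; their independence of the time is noted in \cite{AGGTV}, \cite{Y}. Commuting times were used to compute transition probabilities by N.~A.~Sinitsyn et al.\ \cite{SYCPS}. The closest earlier connection formulas come from conformal field theory. For $L=2$ there is the fusion kernel of B.~Ponsot and J.~Teschner \cite{PT}, which degenerates to Askey--Wilson polynomials \cite{R}. For general $L$, B.~Le~Floch proposed a kernel connecting the conformal blocks at $z=0$ and $z=\infty$ \cite{LF}. Askey--Wilson polynomials also occur in tensor products for the quantum Lorentz group \cite{BR}, and the $q=1$ Gustafson integrals occur for $SL(2,\R)$ spin chains \cite{DM}. None of these results is used in our proofs.

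Section 2 defines the Hamiltonian and embeds it in a commuting pair of operators. Section 3 constructs the solutions and the operators $T_r$. Section 4 proves the connection formulas.

\begin{rem}
We do not determine the argument of $\varphi_0(p)$. It amounts to a normalization of the plane waves in \eqref{eq packet}, and it does not enter the transition probabilities $|\Psi^\out(p)|^2$. The systems of \cite{N} with more than one time are not treated here.
\end{rem}

\section{Hamiltonian}

Throughout, $M$ is any complex number unless we say that it is unitary. Put $m_j=2s_j-1>0$.

\begin{dfn}\label{def H}
On functions homogeneous of degree $M$, let
\begin{gather*}
\I P_j=u_j\frac{\partial}{\partial u_j}+s_j,\qquad
D_j=u_j\frac{\partial^2}{\partial u_j^2}+2s_j\frac{\partial}{\partial u_j},\\
V_{jk}=-u_jD_k\quad(j\ne k),\qquad V_{jj}=P_j^2+\frac{m_j^2}4,\qquad \Omega=\sum_{j,k}V_{jk}.
\end{gather*}
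The Hamiltonian is
\[
H(z)=\frac12\sum_j(P_j+\lambda_j)^2+\sum_{j>k}V_{jk}+\frac z{1-z}\,\Omega .
\]
\end{dfn}

We identify a homogeneous function with its restriction to the simplex $\Sigma=\{u\mid\sum u_j=1\}$. Thus for all $M$ the operators act on the polynomials in the same Hilbert space
\[
\cH=\cH_m=L^2\Big(\Sigma,\ \prod_ju_j^{m_j}\,du_1\cdots du_{L-1}\Big).
\]
We denote by $\psi_0\in\cH$ the positive constant of norm one.

\begin{exmp}
Consider the Hamiltonian $H_1$ of \cite{N} with $N=1$ and $\hbar=1$. In terms of the variables $q_j$ and the parameters $e_j,\kappa_j,\theta_1$ of that paper, put
\begin{gather*}
q_j=u_{j+1}/u_1,\quad M=\kappa_0-\theta_1,\quad 2s_1=1-\kappa_0,\quad 2s_{j+1}=\kappa_j,\\
\I\lambda_1=e_0-s_1,\quad \I\lambda_{j+1}=e_j+s_{j+1}-1\qquad(1\le j\le L-1),
\end{gather*}
and multiply the wave function by $u_1^M$. The rescaling of monomials $u^l\mapsto\prod_j\Gamma(2s_j+l_j)\,u^l$ replaces $u_j$ and $D_j$ by $u_j(u_j\partial/\partial u_j+2s_j)$ and $\partial/\partial u_j$. It transforms $-H(z)$ into $zH_1$ plus a scalar function of $z$. So \eqref{eq Sch} is the equation of \cite{N} with $\kappa=\I/h$. A rescaling of this kind is also made in \cite{Y}.
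\end{exmp}

Write $u_j=w_j\bar w_j$ and identify $f\in\cH_m$ with the multivalued function $w^mf(u)$. The operators
\[
A_{jk}=w_j\frac{\partial}{\partial w_k}+\frac{\delta_{jk}}2,\qquad
B_{jk}=-\bar w_k\frac{\partial}{\partial\bar w_j}-\frac{\delta_{jk}}2
\]
define two commuting actions of $\gl_L$. We put $J_{jk}=A_{jk}+B_{jk}$. Then
\[
A_{jj}=\frac{m_j}2+\I P_j,\quad B_{jj}=\frac{m_j}2-\I P_j,\quad
D_j=\frac{\partial^2}{\partial w_j\partial\bar w_j},\quad V_{jk}=A_{jk}B_{kj}.
\]
The off-diagonal operators change the weight $m$. We therefore also use the spaces $\cH_{m'}$ with $|m'|=|m|$ and all $m'_j>-1$, and only these.

Let $\cP_n\subset\cH_{m'}$ consist of the restrictions to $\Sigma$ of the homogeneous polynomials $g$ of degree $n$ with $\sum_jD_jg=0$. We call $n$ the \emph{level}. An operator on polynomials has \emph{order} $k$ if it changes the level by a bounded amount and its norm on $\cP_n$ is $O((1+n)^k)$.

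\begin{lem}\label{lem level}
{\rm(i)} The polynomials of degree at most $n$ on $\Sigma$ form the orthogonal sum $\cP_{\le n}=\cP_0\oplus\cdots\oplus\cP_n$. The operator $\Omega$ acts on $\cP_n$ by
\[
\Omega_n=n(n+2|s|-1)-M(M+2|s|)-|s|+L/4 .
\]

{\rm(ii)} For unitary $M$ we have $A_{jk}^\dagger=B_{kj}$ and $0\le V_{jk}\le\Omega$.

{\rm(iii)} The $J_{jk}$ preserve the level and do not depend on $M$. The $A_{jk}$ and $B_{jk}$ have order one and change the level by at most one. They are affine in $M$, and the coefficient of $M$ is bounded. Their components from level $n$ to level $n+1$ are $M-n$ times operators independent of $M$.
\end{lem}

\begin{proof}
Put $U=\sum u_j$. For $g$ as above,
\[
\sum_jD_j(U^bg)=b(b+2n+2|s|-1)U^{b-1}g .
\]
This gives the direct sum in (i). It also gives the eigenvalue, because $\Omega=-U\sum D_j-M-|s|+L/4$.

Let $M$ be unitary. For two functions $F,F'$ of the same weight, $\bar FF'$ is a function of $u$ of degree $-L$. Hence we may integrate by parts on the sphere $U=1$ by the same rules as on $\C^L$. The boundary terms at $w_k=0$ vanish since all weights exceed $-1$. We obtain the adjoint relation and
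\[
\langle f,V_{jk}f\rangle=\int_\Sigma u_ju_k\Big|\frac{\partial f}{\partial u_k}\Big|^2u^{m'}du\qquad(j\ne k).
\]
This proves (ii), the orthogonality in (i), and the bound $\|B_{kj}f\|^2\le\langle f,\Omega f\rangle$.

The $J_{jk}$ commute with $U$ and $\sum D_j$. Moreover,
\[
A_{jk}(U^{M-n}w^{m'}g)=(M-n)U^{M-n-1}w_j\bar w_kw^{m'}g+U^{M-n}A_{jk}(w^{m'}g).
\]
The first term has level at most $n+1$ and the second has level at most $n$. Together with (ii), this gives (iii) for unitary $M$. It follows for all $M$, since the coefficient of $M$ in $A_{jk}$ is multiplication by $w_j\bar w_k/U$.
\end{proof}

\subsection{Commutativity}

Let $E_{jk}$ be the matrix units. For two commuting actions $b,b'$ of $\gl_L$, put
\begin{gather*}
\Omega^+_{bb'}=\frac12\sum_jE^{(b)}_{jj}E^{(b')}_{jj}+\sum_{j<k}E^{(b)}_{jk}E^{(b')}_{kj},\qquad
\Omega^-_{bb'}=\Omega^+_{b'b},\\
\Omega_{bb'}=\Omega^+_{bb'}+\Omega^-_{bb'},\qquad
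R_{bb'}(t)=\frac{t\,\Omega^+_{bb'}+\Omega^-_{bb'}}{t-1}.
\end{gather*}
In particular, $\Omega_{AB}=\Omega$. We regard $\lambda$ as a diagonal matrix. The trigonometric KZ operators
\begin{equation}\label{eq KZ}
\kappa t_b\frac{\partial}{\partial t_b}-\I\lambda^{(b)}-\sum_{b'\ne b}R_{bb'}(t_b/t_{b'})
\end{equation}
commute with each other \cite[Chapter 3]{EFK}.

Fix $1\le r\le L-1$ and let $W=\bigwedge^r\C^L$. We take $\kappa=\I/h$ and the four actions $A,B,W,W^*$ at the points
\[
t_A=\zeta=\sqrt z,\quad t_B=1/\zeta,\quad t_W=e^{\I\theta},\quad t_{W^*}=-1\qquad(-\pi<\theta<\pi).
\]
We work in the space of total weight $m$,
\[
\widetilde\cH=\bigoplus_\nu\cH_{m-\nu}\otimes(W\otimes W^*)[\nu].
\]
The weights $\nu$ have entries $0,\pm1$, so that $m_j-\nu_j>-1$. Define
\begin{align}
\widetilde H&=\sum_j\Big(\lambda_jP_j+\frac{\lambda_j^2}2-\frac{m_j^2}8\Big)-R_{AB}(z)\nonumber\\
&\qquad-\frac12\sum_{b=W,W^*}\big(R_{Ab}(t_A/t_b)-R_{Bb}(t_B/t_b)\big),\label{eq Htilde}\\
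\cL&=\I\lambda^{(W)}+R_{WA}(e^{\I\theta}/\zeta)+R_{WB}(e^{\I\theta}\zeta)+R_{WW^*}(-e^{\I\theta}).\nonumber
\end{align}
On $\cH_m$ the first line of \eqref{eq Htilde} equals $H(z)$. The commutativity of \eqref{eq KZ} now reads as follows.

\begin{prop}\label{prop flat}
The operators $\I\,\partial/\partial\sigma-h\widetilde H$ and $\partial/\partial\theta-h\cL$ commute.
\end{prop}

We need two other expressions for $\cL$. Put $X=\Omega_{WA}$, $Y=\Omega_{WB}$ and $Z=X+Y=\Omega_{WJ}$. Then
\begin{equation}\label{eq L1}
\cL=\I\lambda^{(W)}+\frac12(\Omega^+_{WJ}-\Omega^-_{WJ})+cX-\bar cY+R_{WW^*}(-e^{\I\theta}),
\qquad c=\frac12\,\frac{e^{\I\theta}+\zeta}{e^{\I\theta}-\zeta}.
\end{equation}
For unitary $M$ we have $X^\dagger=Y$, so $\cL$ is skew-symmetric. For small $\zeta$ we have
\begin{equation}\label{eq L0}
\cL=\I(P+\lambda)^{(W)}+R_{WW^*}(-e^{\I\theta})
+\sum_{j>k}\big(E^{(W)}_{kj}A_{jk}-E^{(W)}_{jk}B_{kj}\big)+O(\zeta).
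\end{equation}
Here $O(\zeta)$ is a combination of all the $A_{jk}$ and $B_{jk}$ whose coefficients are holomorphic in $\zeta$ and vanish at $\zeta=0$.

\section{Schr\"odinger system}

Let $\cH^k$ ($k\in\Z$) be the completion of the polynomials for the norm $\|v\|_k^2=\sum(1+n)^{2k}\|v_n\|^2$, where $v_n$ is the component of level $n$. We define $\widetilde\cH^k$ in the same way. Integration by parts shows that smooth functions with compact support in the open simplex lie in every $\cH^k$.

Let $M$ be unitary. By Lemma \ref{lem level}, the forms $\langle v,H(z)v\rangle$ are equivalent to $\|v\|_1^2$, locally uniformly in $z\in(0,1)$, and they depend smoothly on $z$. By Kisy\'nski's theorem on forms with constant domain \cite{K}, equation \eqref{eq Sch} has a unitary propagator. Initial data in $\cH^1$ give unique solutions which are continuous in $\cH^1$ and $C^1$ in $\cH^{-1}$. They satisfy $\partial_\sigma\langle\Psi,H\Psi\rangle=\langle\Psi,(\partial_\sigma H)\Psi\rangle$. By a \emph{solution} we mean any orbit of this propagator in $\cH$.

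\begin{prop}\label{prop in}
Let $M$ be unitary. The limit $\Psi^\inn$ exists for every solution, and $\Psi\mapsto\Psi^\inn$ is unitary onto $\cH$.
\end{prop}

\begin{proof}
The operator $H-\Omega/\sigma$ has order two and is smooth up to $\sigma=0$. For a polynomial $v$, the function $\sigma^{-\I h\Omega}v$ therefore solves \eqref{eq Sch} up to a bounded error. Duhamel's formula gives a solution with $\Psi^\inn=v$.

Conversely, let $\Psi$ take values in $\cH^1$. For small $\sigma$ the quantity $\mathcal E=\langle\Psi,\sigma H\Psi\rangle$ is comparable with $\|\Psi\|_1^2$ and satisfies $|\mathcal E'|\le K\mathcal E$ for a constant $K$. So $\sigma^{\I h\Omega}\Psi$ stays bounded in $\cH^1$. Its pairing with any polynomial has bounded derivative, and hence converges. Since $\cH^1\subset\cH$ is compact, the convergence holds in norm. Such solutions are dense, which proves the proposition.
\end{proof}

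\begin{prop}\label{prop out}
Let $M$ be unitary. For $\varphi\in L^2(\Alc)$ there is a unique solution $\Psi_\varphi$ with $\|\Psi_\varphi-\Phi_\sigma\varphi\|\to0$ as $\sigma\to\infty$. The map $\varphi\mapsto\Psi_\varphi$ is isometric.
\end{prop}

\begin{proof}
Multiply the functions in $\cH_{m'}$ by $\prod u_j^{(m'_j+1)/2}$ and put $\xi_j=\log u_j$. Restriction to $\xi_L=0$ identifies $\cH_{m'}$ with $L^2(\R^{L-1})$, and $P_j$ becomes $-\I\partial/\partial\xi_j$. Thus $\Phi_\sigma$ is isometric. In this picture $V_{jk}$ is $u_j/u_k$ times a polynomial in $P$, while $A_{jk}$ and $B_{kj}$ are $(u_j/u_k)^{1/2}$ times polynomials in $P$.

We may assume $\varphi\in C_c^\infty(\Alc)$. Choose $\chi\in C_c^\infty(\Alc)$ equal to $1$ near the support of $\varphi$. Regard it as a function of the differences $p_j-p_k$, and put $\chi_\sigma=\chi(\xi/h\sigma)$. By non-stationary phase, $(1-\chi_\sigma)\Phi_\sigma\varphi$ and all its derivatives are $O(\sigma^{-\infty})$ in $L^2$. By the inequalities defining $\Alc$, there is $\epsilon>0$ such that on the support of $\chi_\sigma$
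\begin{equation}\label{eq small}
u_j/u_k\le e^{-\epsilon\sigma}\quad(j>k),\qquad zu_j/u_k\le e^{-\epsilon\sigma}\quad(\text{all }j,k).
\end{equation}
Hence $\chi_\sigma\Phi_\sigma\varphi$ solves \eqref{eq Sch} up to $O(\sigma^{-\infty})$, and Duhamel's formula gives $\Psi_\varphi$.
\end{proof}

That every solution has the form $\Psi_\varphi$ is part of Theorem \ref{thm ground}.

We turn to the equation
\begin{equation}\label{eq Lax}
\frac{\partial F}{\partial\theta}=h\cL F,
\end{equation}
for arbitrary complex $M$. Its coefficient has simple poles at $\theta=\pm\pi$ with residue $-\I h\Omega_{WW^*}$. Near these points we pass to the \emph{regular gauge}, multiplying $F$ by the unitary matrix $|\theta\mp\pi|^{\I h\Omega_{WW^*}}$. The coefficient and its $\sigma$-derivatives then have order one, uniformly in $\theta$. The coefficient is skew-symmetric up to a bounded operator, and its commutator with $(1+n)^k$ has order $k$. Truncating the level and applying Gronwall's inequality, we get a unique propagator $G(\theta,\theta')$ on each $\widetilde\cH^k$. In the regular gauge it extends to $\theta=\pm\pi$.

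Since the coefficient of $M$ in $\cL$ is bounded, $G$ is entire in $M$. By \eqref{eq L1} and Lemma \ref{lem level}, the symmetric part of $\cL$ has norm at most a constant times $\big|\re M+|s|\big|\re c$. As $\int_{-\pi}^\pi\re c\,d\theta=\pi$, we obtain
\begin{equation}\label{eq bound}
\|G(\theta,\theta')\|\le\exp\big(K\big|\re M+|s|\big|\big)
\end{equation}
on $\widetilde\cH$, with $K$ independent of $z$ and $M$.

Let $\eta\in W\otimes W^*$ be an invariant unit vector. We first compute what happens to $\eta$ when the $A$ and $B$ factors are absent. We use Carlson's theorem in the following form. A function which is holomorphic and $O(e^{K\re t})$ in a right half-plane, and which vanishes at all large integers, is zero.

\begin{lem}\label{lem free}
For $p\in\C^L$, let $G_p$ be the propagator of
\begin{equation}\label{eq free}
\frac{\partial F}{\partial\theta}=h\big(\I p^{(W)}+R_{WW^*}(-e^{\I\theta})\big)F
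\end{equation}
on $(W\otimes W^*)[0]$. There is a constant $c_r\ne0$, independent of $p$, such that
\[
\lim_{\delta\to0}\langle\eta,G_p(\pi-\delta,-\pi+\delta)\eta\rangle=c_re_r(x).
\]
\end{lem}

\begin{proof}
A common shift of the $p_j$ multiplies both sides by the same factor, so let $\sum p_j=0$. Suppose first that $\I p=\Lambda+\rho$, where $\rho$ is the Weyl vector and $\Lambda$ is a dominant integral weight of $\mathfrak{sl}_L$ far from the walls. Let $V_\Lambda$ be the simple module of highest weight $\Lambda$. Taking the coefficient of its highest vector identifies the singular vectors of weight $\Lambda$ in $V_\Lambda\otimes W\otimes W^*$ with $(W\otimes W^*)[0]$. Under this map $\Omega_{V_\Lambda W}$ becomes $(\Lambda+\rho)^{(W)}-\Omega^-_{WW^*}$, plus a scalar independent of $\Lambda$. Up to this scalar, \eqref{eq free} is therefore the rational KZ equation with $V_\Lambda$ at the origin.

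For $\kappa\notin\mathbb Q$, the braided tensor category defined by the KZ equation is equivalent to that of finite-dimensional modules over the quantum group with parameter $e^{\pi\I/\kappa}$ (\cite{KL}; see also \cite[Chapter 1]{BK}). Our limit creates a pair $W,W^*$, carries $W$ around $V_\Lambda$ and annihilates the pair. Up to a non-zero factor independent of $\Lambda$, it is thus the scalar by which a loop colored $W$ acts on $V_\Lambda$. This scalar is the character of $W$ at $e^{2\pi\I(\Lambda+\rho)/\kappa}=x$ \cite[Chapter 3]{BK}.

Both sides of the assertion are entire in $p$ and $O(e^{K\|\im p\|})$. Carlson's theorem, applied successively in the variables $\I(p_j-p_{j+1})$, gives the general case.
\end{proof}

\begin{dfn}
For $1\le r\le L-1$ we define bounded operators on $\cH$ by
\begin{align*}
T_r(z)v&=c_r^{-1}\lim_{\delta\to0}\big\langle\eta,G(\pi-\delta,-\pi+\delta)(v\otimes\eta)\big\rangle,\\
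\check T_r(z)v&=\bar c_r^{\,-1}\lim_{\delta\to0}\big\langle\eta,G(-\pi+\delta,\pi-\delta)(v\otimes\eta)\big\rangle,
\end{align*}
where the pairing is taken in $W\otimes W^*$ only. We also put $T_0=1$ and $T_L=d$.
\end{dfn}

For unitary $M$ we have $T_r^\dagger=\check T_r$. By analytic continuation,
\begin{equation}\label{eq adjoint}
\big(T_r|_M\big)^\dagger=\check T_r|_{-\bar M-2|s|}\qquad(M\in\C).
\end{equation}

\begin{prop}\label{prop conserved}
Let $M$ be unitary. The operators $T_r(z)$ and $\check T_r(z)$ map solutions to solutions, and
\[
T_r(z)\Psi_\varphi=\Psi_{e_r(x)\varphi}.
\]
\end{prop}

\begin{proof}
Let $\Psi$ be a solution with values in $\cH^1$. Let $F(\theta,\sigma)$ solve \eqref{eq Lax} with the value $\Psi\otimes\eta$ at $\theta=-\pi$ in the regular gauge. By Proposition \ref{prop flat}, the function $F'=(\I\partial_\sigma-h\widetilde H)F$ also solves \eqref{eq Lax}, with values in $\widetilde\cH^{-1}$.

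At $\theta=\pm\pi$ we have $t_W=t_{W^*}$. There the second line of \eqref{eq Htilde} involves $W\otimes W^*$ only through the diagonal action of $\gl_L$. It therefore commutes with $\Omega_{WW^*}$, annihilates $\eta$, and has image orthogonal to $\eta$. Hence $F'$ vanishes at $\theta=-\pi$ in the regular gauge, so $F'=0$. Pairing this equation with $\eta$ at $\theta=\pi$ shows that $T_r\Psi$ is a solution. The same argument applies to $\check T_r$.

For the last assertion let $\varphi\in C_c^\infty(\Alc)$. Let $\varphi_\theta(p)$ solve \eqref{eq free} with the value $\varphi(p)\eta$ at $\theta=-\pi$ in the regular gauge. Its derivatives in $p$ are bounded uniformly in $\theta$. By \eqref{eq L0} and \eqref{eq small}, the function $\chi_\sigma\Phi_\sigma\varphi_\theta$ solves \eqref{eq Lax} up to $O(\sigma^{-\infty})$, uniformly in $\theta$. Duhamel's formula and Lemma \ref{lem free} give
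\[
\|T_r(z)\Phi_\sigma\varphi-\Phi_\sigma(e_r\varphi)\|\to0\qquad(\sigma\to\infty),
\]
which proves the assertion.
\end{proof}

Now let $M\in\Z_{\ge0}$. The space $\cP_{\le M}$ has the basis $u^l$, where $l\in\Z_{\ge0}^L$ and $|l|=M$. It is invariant under $H(z)$, and the levels at most $M$ in $\widetilde\cH$ are invariant under $\cL$. Put
\[
x^{(l)}=\big(a_1^{-1}q^{-l_1},\ldots,a_L^{-1}q^{-l_L}\big),\qquad
\varepsilon_l=-\frac{\I h}2\sum_j(l_j+s_j+\I\lambda_j)^2 .
\]
We call $\lambda$ \emph{generic} if $2h\sum_j\lambda_jk_j\notin\Z$ for every non-zero $k\in\Z^L$ with $\sum k_j=0$.

\begin{prop}\label{prop poly}
Let $M\in\Z_{\ge0}$ and let $\lambda$ be generic. Equation \eqref{eq Sch} on $\cP_{\le M}$ has a basis of Frobenius solutions at $z=0$, with the exponents $\varepsilon_l$ ($|l|=M$). On the solution with exponent $\varepsilon_l$, the operators $T_r(z)$ and $\check T_r(z)$ act by $e_r(x^{(l)})$ and $e_r(1/x^{(l)})$.
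\end{prop}

\begin{proof}
Grade the monomials in $w,\bar w$ by the eigenvalue of $\sum_jj\,\I P_j$. The operators $A_{jk}$ and $B_{kj}$ with $j>k$ strictly increase this grading. So $\I hH(0)$ is triangular with diagonal entries $\varepsilon_l$. No two of these differ by an element of $\frac12\Z$, and the first assertion follows.

On $\cP_{\le M}$ the operator $T_r$ is holomorphic in $\zeta$ near $0$. By \eqref{eq L0} and Lemma \ref{lem free}, $T_r(0)$ is triangular with diagonal entries $e_r(x^{(l)})$. The first part of the proof of Proposition \ref{prop conserved} applies to this finite-dimensional space. Thus $T_r$ maps the solution with exponent $\varepsilon_l$ to a solution of the form $z^{\varepsilon_l}$ times a power series in $\zeta$. This must be a multiple of the original solution, and the multiplier is the corresponding diagonal entry.

For $\check T_r$ we argue in the same way. Reversing the direction in Lemma \ref{lem free} gives $\bar c_re_r(1/x)$, first for real $p$ by unitarity and then for all $p$.
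\end{proof}

\begin{prop}\label{prop commute}
For all $M$ and $\lambda$, the operators $T_r(z)$ commute, and $\check T_r=T_{L-r}/d$.
\end{prop}

\begin{proof}
By continuity we may take $\lambda$ generic. Consider a matrix element of $[T_r,T_{r'}]$ or of $d\,\check T_r-T_{L-r}$ between two polynomials. It is entire in $M$ and vanishes at all large integers by Proposition \ref{prop poly}. By \eqref{eq bound} and Carlson's theorem it is zero.
\end{proof}

For a polynomial $f$ in $e_1,\ldots,e_L$, we can therefore define $f(T)$ by substituting $T_r$ for $e_r$. The degree of $f$ always means its total degree in the $e_r$.

\section{Connection formula}

Put
\begin{align*}
\gamma_n^+(M)&=\frac{q^{-M/2}\,(M-n)}{\Gamma\big(1-\I h(M-n)\big)\,\Gamma\big(1+\I h(M+n+2|s|)\big)},\\
\gamma_n^-(M)&=\frac{q^{-M/2}\,(M+n+2|s|)}{\Gamma\big(1+\I h(M-n)\big)\,\Gamma\big(1-\I h(M+n+2|s|)\big)}.
\end{align*}
Their product
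\begin{equation}\label{eq gamma}
\gamma_n^+\gamma_n^-=(\pi h)^{-2}q^{-M}\sinh\big(\pi h(M-n)\big)\sinh\big(\pi h(M+n+2|s|)\big)
\end{equation}
is a quadratic polynomial in $q^{-M}$. The following description of $T_r$ at $z=1$ is a direct consequence of Lemmas \ref{lem match} and \ref{lem inner} below.

\begin{prop}\label{prop tridiagonal}
For every $M\in\C$ the strong limit
\[
T_r^\inn=\lim_{\sigma\to0}\sigma^{\I h\Omega}\,T_r(z)\,\sigma^{-\I h\Omega}
\]
exists and changes the level by at most one. Its components $\cP_n\to\cP_n$ are polynomials of degree at most one in $q^{-M}$. Its components $\cP_n\to\cP_{n+1}$ and $\cP_{n+1}\to\cP_n$ are $\gamma_n^+(M)$ and $\gamma_n^-(M)$, respectively, times operators independent of $M$.
\end{prop}

The conjugation here is by a unitary operator for every $M$, because $\Omega$ depends on $M$ only through an additive scalar.

\subsection{The case of $n=0$}

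We recall Gustafson's integral \cite{G}. Let $|a_j|<1$, $|b_j|<1$, $|d|=1$ and $b=b_1\cdots b_L$. For the Haar probability measure on $\{x\mid|x_j|=1,\ x_1\cdots x_L=d\}$,
\begin{equation}\label{eq Gustafson}
\int\frac{\prod_{j\ne k}(x_j/x_k)_\infty}{\prod_{j,k}(a_jx_k)_\infty(b_j/x_k)_\infty}
=\frac{L!\,(ab)_\infty}{(q)_\infty^{L-1}(ad)_\infty(b/d)_\infty\prod_{j,k}(a_jb_k)_\infty}.
\end{equation}
(The general case follows from $d=1$ by rotating $x$.) The map $p\mapsto x$ identifies $\Alc$ with an open fundamental domain for the symmetric group on this torus, and the Haar measure with $h^{L-1}dp$.

\begin{prop}\label{prop moments}
Let $M$ be unitary. For every polynomial $f$ in $e_1,\ldots,e_L$,
\[
\langle\psi_0,f(T^\inn)\psi_0\rangle=\int_\Alc f\,\mu\,dp .
\]
\end{prop}

\begin{proof}
Both sides are continuous in $\lambda$ (see Lemma \ref{lem match}), so let $\lambda$ be generic. For $l\in\Z_{\ge0}^L$ put
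\[
f_l(x)=\prod_{j,k}(a_jx_k)_{l_j}.
\]
This is a product of $|l|$ factors of the form $\sum_r(-t)^re_r(x)$, so it has degree $|l|$. We have $f_l(x^{(l')})=0$ unless $l'_j\ge l_j$ for all $j$, and $f_l(x^{(l)})\ne0$. Hence the $f_l$ are linearly independent. By counting dimensions they form a basis of $\C[e_1,\ldots,e_L]$, and we may take $f=f_l$.

Consider $g(M)=\langle\psi_0,f_l(T^\inn)\psi_0\rangle$ for all $M\in\C$. Expand it by inserting the projections onto the levels. In each term, every step from $n$ to $n+1$ is matched by a step from $n+1$ to $n$. By Proposition \ref{prop tridiagonal} and \eqref{eq gamma}, and since $T_L=q^{-M}/a$, the function $g$ is a polynomial in $q^{-M}$ of degree at most $|l|$.

For $M=0,1,\ldots,|l|-1$, Proposition \ref{prop poly} shows that $f_l(T(z))$ vanishes on $\cP_{\le M}$. Hence $g(M)=0$ at these points.

For one more value, note that $\check T_r\psi_0=e_r(a_1,\ldots,a_L)\psi_0$ when $M=0$. By \eqref{eq adjoint}, for $M=-2|s|$ and all $v$ we have
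\[
\langle\psi_0,T_rv\rangle=e_r(\bar a_1,\ldots,\bar a_L)\langle\psi_0,v\rangle .
\]
This also holds for $r=L$, because $q^{2|s|}=a\bar a$. Therefore $g(-2|s|)=f_l(\bar a_1,\ldots,\bar a_L)$.

These $|l|+1$ values determine $g$. Since $q^{-M}=ad$, we find
\[
g(M)=\frac{(ad)_{|l|}}{(a\bar a)_{|l|}}\prod_{j,k}(a_j\bar a_k)_{l_j}.
\]
On the other hand, multiplying the integrand of \eqref{eq Gustafson} by $f_l$ replaces $a_j$ by $a_jq^{l_j}$. Taking $b_j=\bar a_j$, we get the same value for $\int f_l\,\mu\,dp$.
\end{proof}

\begin{thm}\label{thm ground}
Let $M$ be unitary. Every solution $\Psi$ equals $\Psi_\varphi$ for a unique $\varphi=\Psi^\out\in L^2(\Alc)$. The solution with $\Psi^\inn=\psi_0$ has $\Psi^\out=\varphi_0$ with $|\varphi_0|^2=\mu$. For every polynomial $f$ in $e_1,\ldots,e_{L-1}$,
\begin{equation}\label{eq S}
\Psi^\inn=f(T^\inn)\psi_0\quad\Longleftrightarrow\quad\Psi^\out=\varphi_0f .
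\end{equation}
\end{thm}

\begin{proof}
By Propositions \ref{prop in} and \ref{prop conserved}, we have $(T_r\Psi)^\inn=T_r^\inn\Psi^\inn$. By Proposition \ref{prop commute}, the $T_r^\inn$ commute and satisfy $(T_r^\inn)^\dagger=T_{L-r}^\inn/d$. The functions $e_r$ on $\Alc$ satisfy the same relation $\bar e_r=e_{L-r}/d$. Proposition \ref{prop moments} therefore shows that
\[
\cU f=f(T^\inn)\psi_0
\]
is isometric for the norm of $L^2(\Alc,\mu\,dp)$.

By Proposition \ref{prop tridiagonal}, $\cU$ maps the polynomials of degree at most $n$ in $e_1,\ldots,e_{L-1}$ into $\cP_{\le n}$. Both spaces have dimension $\binom{n+L-1}{L-1}$, so the map is onto $\cP_{\le n}$. Taking orthogonal complements gives
\begin{equation}\label{eq UQ}
\cU\cQ_n=\cP_n .
\end{equation}
The $e_r$ separate the points of the closed alcove, so polynomials in them are dense in $L^2(\Alc,\mu\,dp)$. Thus $\cU$ extends to a unitary map from this space onto $\cH$, which carries $e_r$ to $T_r^\inn$.

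Now consider the isometry
\[
L^2(\Alc,dp)\longrightarrow L^2(\Alc,\mu\,dp),\qquad\varphi\longmapsto\cU^{-1}\Psi_\varphi^\inn .
\]
By Proposition \ref{prop conserved} it commutes with multiplication by the $e_r$, and hence with multiplication by all bounded measurable functions. So it is itself multiplication by a function, which we write as $1/\varphi_0$. Being isometric, it satisfies $|\varphi_0|^2=\mu$. Since $\mu>0$ on $\Alc$, it is surjective. This proves all the assertions.
\end{proof}

\subsection{The case of $n\ge1$}

Let $\lambda$ be generic. Consider \eqref{eq Sch} with the same $h,s,\lambda$, but with $M=n$, on the space $\cP_{\le n}$. This is the finite Fuchsian system for the polynomial solutions, which is solved by hypergeometric integrals (\cite{SV}; see \cite{N} for special parameters). Its exponents at $z=1$ are purely imaginary, so $\Psi^\inn$ is again defined. Decompose the solution with $\Psi^\inn=\psi_0$ as
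\[
\sum_{|l|=n}\Psi_l,
\]
where $\Psi_l$ is a multiple of the Frobenius solution with exponent $\varepsilon_l$. Let $v_l\in\cP_n$ be the component of level $n$ of $\Psi_l^\inn$.

\begin{thm}\label{thm excited}
Let $M$ be unitary. A solution satisfies $\Psi^\inn\in\cP_n$ if and only if $\Psi^\out=\varphi_0f$ with $f\in\cQ_n$. In that case, if $\lambda$ is generic,
\begin{equation}\label{eq connection}
\Psi^\inn=\prod_{k=0}^{n-1}\frac{\gamma_k^+(M)}{\gamma_k^+(n)}\ \sum_{|l|=n}f\big(e_1(x^{(l)}),\ldots,e_{L-1}(x^{(l)})\big)\,v_l .
\end{equation}
\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq S} and \eqref{eq UQ}.

For the second, fix $f$ as a polynomial in $e_1,\ldots,e_{L-1}$ and let $M$ vary in $\C$. Since $f$ has degree at most $n$, the level $n$ component of $f(T^\inn)\psi_0$ comes only from $n$ successive raising steps. By Proposition \ref{prop tridiagonal}, it is $\prod_{k<n}\gamma_k^+(M)$ times a vector independent of $M$. For $M=n$, Proposition \ref{prop poly} shows that this component is the sum in \eqref{eq connection}. Since $\gamma_k^+(n)\ne0$ for $k<n$, the formula follows.
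\end{proof}

\begin{exmp}\label{ex AW}
Let $L=2$, so that \eqref{eq Sch} is the quantum sixth Painlev\'e equation. Put
\[
\vartheta=\pi h(p_1-p_2)\in(0,\pi),\qquad t_j=a_je^{\pi\I h(p_1+p_2)}\quad(j=1,2).
\]
The $t_j$ are constant on $\Alc$. The weight \eqref{eq mu} is proportional to
\[
\left|\frac{(e^{2\I\vartheta})_\infty}{(t_1e^{\I\vartheta})_\infty(\bar t_1e^{\I\vartheta})_\infty(t_2e^{\I\vartheta})_\infty(\bar t_2e^{\I\vartheta})_\infty}\right|^2,
\]
which is the Askey--Wilson weight \cite{AW}. The space $\cP_n$ is spanned by a Jacobi polynomial. For the normalized solution which starts from this polynomial at $z=1$, we obtain
\[
|\Psi^\out(p)|^2=\mu(p)\,\widehat p_n(\cos\vartheta;t_1,\bar t_1,t_2,\bar t_2\,|\,q)^2,
\]
where $\widehat p_n$ is the orthonormal Askey--Wilson polynomial.
\end{exmp}

\subsection{Lemmas}

It remains to prove Proposition \ref{prop tridiagonal}. We fix $r$ and allow any $M\in\C$. As $z\to1$, the points $t_A$ and $t_B$ pinch the unit circle at $\theta=0$. Away from this point, \eqref{eq Lax} tends to the \emph{outer equation}
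\[
\frac{\partial F}{\partial\theta}=h\big(\I\lambda^{(W)}+R_{WJ}(e^{\I\theta})+R_{WW^*}(-e^{\I\theta})\big)F .
\]
Its propagator is unitary, preserves the level, and does not depend on $M$. Its solutions behave like $|\theta|^{-\I hZ}F_\pm$ as $\theta\to\pm0$. Let $O_-v$ be the vector $F_-$ of the solution with the value $v\otimes\eta$ at $\theta=-\pi$ in the regular gauge. Similarly, let $O_+$ send $F_+$ to the pairing with $\eta$ of the value at $\theta=\pi$. The maps $O_\pm$ preserve the level, do not depend on $M$, and are continuous in $\lambda$.

Near $\theta=0$ we put $\theta=\sigma y$. Since $c=(\sigma/2+\I\theta)^{-1}+O(1)$ in \eqref{eq L1}, we are led to the \emph{inner equation}
\begin{equation}\label{eq inner}
\frac{\partial F}{\partial y}=-\I h\Big(\frac X{y-\I/2}+\frac Y{y+\I/2}\Big)F .
\end{equation}
The operator $\Omega+Z=\Omega_{AB}+\Omega_{WA}+\Omega_{WB}$ commutes with $X$ and $Y$. It preserves the level and equals $n^2+O(n)$ on level $n$, so its eigenspaces are finite-dimensional. On each of them \eqref{eq inner} is a Fuchsian system. Its solutions behave like $|y|^{-\I hZ}F_\pm$ as $y\to\pm\infty$, and we define $C$ by $F_+=CF_-$.

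\begin{lem}\label{lem match}
The strong limit $T_r^\inn$ exists and equals $c_r^{-1}O_+CO_-$ on polynomials.
\end{lem}

\begin{proof}
By \eqref{eq bound} it suffices to consider vectors in a fixed $\cP_{\le n}$. Put $\delta=\sigma^{1/2}$. For $|\theta|\ge\delta$, the coefficients of \eqref{eq Lax} and of the outer equation differ by operators of order one with coefficients $O(\sigma/\theta^2)$. For $|\theta|\le\delta$, the coefficients of \eqref{eq Lax} and of the inner equation, written in $\theta$, differ by operators of order one with coefficients $O(1)$. Both errors have integral $O(\delta)$.

Follow the outer equation up to $\theta=-\delta$, the inner equation up to $\theta=\delta$, and then the outer equation again. The resulting function stays bounded in a fixed finite-dimensional space. By \eqref{eq bound} and Duhamel's formula, it differs from the exact solution by $O(\delta)$.

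At $\theta=-\delta$ it equals $\delta^{-\I hZ}(O_-v+O(\delta))$. The inner propagator from $-\delta$ to $\delta$ is
\[
(\delta/\sigma)^{-\I hZ}\big(C+O(\delta)\big)(\delta/\sigma)^{\I hZ}.
\]
Since $Z$ is Hermitian, we obtain
\[
c_rT_r(z)=O_+\,\sigma^{\I hZ}C\sigma^{-\I hZ}\,O_-+O(\delta)\quad\text{on }\cP_{\le n}.
\]
Finally, $C$ commutes with $\Omega+Z$, so $\sigma^{\I hZ}C\sigma^{-\I hZ}=\sigma^{-\I h\Omega}C\sigma^{\I h\Omega}$. As $O_\pm$ commute with $\Omega$, the lemma follows.
\end{proof}

\begin{lem}\label{lem block}
We have
\begin{equation}\label{eq quadratic}
\Big(X+\frac r2\Big)\Big(X-M-|m|-\frac r2\Big)=0,\qquad
\Big(Y+\frac r2\Big)\Big(Y+M+L-\frac r2\Big)=0 .
\end{equation}
The polynomials in $\widetilde\cH$ form a direct sum of subspaces, independent of $M$ and invariant under $X$ and $Y$, of the following two kinds.

{\rm(a)} A line contained in one level.

{\rm(b)} A plane with a basis of vectors of levels $n$ and $n+1$, in which
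\[
Z=\begin{pmatrix}n+|m|&0\\0&-n-L\end{pmatrix},\qquad
X=\begin{pmatrix}*&t\,(M+n+2|s|)\\ t\,(M-n)&*\end{pmatrix},
\]
with $t>0$ independent of $M$.
\end{lem}

\begin{proof}
Regard $W$-valued functions as $r$-forms in $dw_1,\ldots,dw_L$. Then $X+r/2=\partial\iota$, where $\partial$ is the exterior derivative in $w$ and $\iota$ is contraction with $\sum w_j\partial/\partial w_j$. Cartan's formula gives $\partial\iota+\iota\partial=M+|m|+r$, and the first relation follows. The second is its adjoint for unitary $M$, and so holds for all $M$.

Substituting $Y=Z-X$ in \eqref{eq quadratic}, we find that
\[
ZX+XZ-(|m|-L)X
\]
is a polynomial in $Z$. Hence $X$ maps the eigenspace $Z=\omega$ into the sum of itself and the eigenspace $Z=\omega'$, where $\omega'=|m|-L-\omega$. If $\omega\ne\omega'$, the first component is a scalar.

Suppose that $\omega\ne\omega'$ and that the second component is not zero. It changes the level, since $X$ commutes with $\Omega+Z$. If it goes from level $n$ to level $n+1$, then
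\[
\omega-\omega'=\Omega_{n+1}-\Omega_n=2n+|m|+L,
\]
so that $\omega=n+|m|$ and $\omega'=-n-L$. By Lemma \ref{lem level} this component is $(M-n)S$, with $S$ independent of $M$. For unitary $M$ we have $X^\dagger=Z-X$ and $\bar M=-M-2|s|$. The opposite component is therefore $(M+n+2|s|)S^\dagger$, and this persists for all $M$. The singular value decomposition of $S$ splits this pair of spaces into subspaces of the kinds (a) and (b).

Every other joint eigenspace of $\Omega$ and $Z$ is invariant under $X$, and $X$ commutes with $Y$ on it. If $X$ is scalar there, we are done. Otherwise both roots of the first relation in \eqref{eq quadratic} occur for generic $M$. Since $X+Y=\omega$ does not depend on $M$, this forces $\omega=-r=|m|-L+r$. Then
\[
(X+r/2)^2=(M+|s|)(X+r/2).
\]
At $M=-|s|$ the operator $X+r/2$ is normal and nilpotent, hence zero. Being affine in $M$, it is $M+|s|$ times a projection independent of $M$. So this space is also a sum of lines.
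\end{proof}

\begin{lem}\label{lem inner}
The operator $C$ changes the level by at most one. Its level-preserving part is a polynomial of degree at most one in $q^{-M}$. Its components from level $n$ to level $n+1$ and back are $\gamma_n^+(M)$ and $\gamma_n^-(M)$ times operators independent of $M$.
\end{lem}

\begin{proof}
By continuity we may take $M$ generic. On a line of the kind (a), the equation is solved by $(\frac12+\I y)^{-\I hX}(\frac12-\I y)^{-\I hY}$. Hence $C=q^{Z/2-X}$, which has the required form by \eqref{eq quadratic}.

Consider a plane of the kind (b). Here $X$ and $Y$ have both of the eigenvalues allowed by \eqref{eq quadratic}. Close the real line by a large half circle. We see that $q^{-Z/2}C$ is a monodromy matrix around $\I/2$, and that $q^{Z/2}C$ is the inverse of a monodromy matrix around $-\I/2$. Therefore
\[
\tr\big(q^{-Z/2}C\big)=q^{r/2}+q^{-M-|m|-r/2},\qquad
\tr\big(q^{Z/2}C\big)=q^{-r/2}+q^{-M-L+r/2}.
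\]
These two linear equations determine $C_{11}$ and $C_{22}$, and show that they are affine in $q^{-M}$.

For the off-diagonal entries, write $-\I hZ=\mathrm{diag}(\tau_1,\tau_2)$. Let $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be the eigenvalues of $-\I hX$ and $-\I hY$. The second component of a solution satisfies Riemann's equation with the exponents $\alpha_j$ at $\I/2$, $\beta_k$ at $-\I/2$, and $1-\tau_1,-\tau_2$ at infinity. For $F_-={}^t(1,0)$ it equals
\begin{multline*}
\frac{-\I hX_{21}\,e^{\pi\I(\tau_1-2\beta_1)/2}}{1+\tau_2-\tau_1}
\Big(\frac12+\I y\Big)^{\tau_1-1-\beta_1}\Big(\frac12-\I y\Big)^{\beta_1}\\
\times{}_2F_1\Big(1-\tau_1+\alpha_1+\beta_1,\ 1-\tau_1+\alpha_2+\beta_1;\ 2+\tau_2-\tau_1;\ \frac1{\frac12+\I y}\Big).
\end{multline*}
As $y$ runs over the real line, the argument of ${}_2F_1$ leaves $0$, goes once clockwise around $1$, and returns to $0$. Applying Gauss's connection formula from $0$ to $1$ and back, we get
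\begin{equation}\label{eq C21}
C_{21}=2\pi hX_{21}\,e^{\pi h\tr(X-Y)/2}\,
\frac{\Gamma(1+\tau_2-\tau_1)^2}{\prod_{j,k=1}^2\Gamma(1+\tau_2-\alpha_j-\beta_k)}.
\end{equation}
The entry $C_{12}$ is obtained by exchanging $\tau_1$ with $\tau_2$ and replacing $X_{21}$ by $X_{12}$.

By \eqref{eq quadratic} we have $\tr(X-Y)=2M+2|s|$. The four sums of an eigenvalue of $X$ and an eigenvalue of $Y$ are
\[
M+|m|,\qquad -M-L,\qquad -r,\qquad |m|-L+r .
\]
Only the first two depend on $M$. Inserting them and the matrices of Lemma \ref{lem block}(b) into \eqref{eq C21}, we find that $C_{21}/\gamma_n^+(M)$ and $C_{12}/\gamma_n^-(M)$ do not depend on $M$.
\end{proof}

\end{document}
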